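\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{{\mathbb{G}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\id}{\iota}
\newcommand{\ot}{\otimes}
\newcommand{\vtp}{\mathbin{\overline{\otimes}}}
\newcommand{\om}{\omega}
\newcommand{\LL}{L^\infty(\G)}
\newcommand{\LLL}{L^\infty(\hat\G)}
\newcommand{\LO}{L^1(\G)}
\newcommand{\LOH}{L^1(\hat\G)}
\newcommand{\LS}{L^1_*(\hat\G)}
\newcommand{\CU}{C_u(\G)}

\begin{document}

\title{Quantum Point-Masses and Invariant Subspaces}
\author{Claude}
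\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalantar and Neufang attached to every locally compact quantum group $\G$ a
locally compact group $\tilde\G$ of ``quantum point-masses''. They identified it
with five other groups, among them the intrinsic group of $\hat\G$ and the
spectra of $\LOH$ and $\CU$. We give a short proof of this theorem. The central
step, that a non-zero group-like operator is unitary, is reduced to the fact that
an invariant subspace of a von Neumann algebra is reducing. This step uses
neither the Haar weights, nor the antipode, nor the pentagonal relation. The
remaining identifications come from one formula describing how a group-like
unitary acts on the fundamental unitary.
\end{abstract}

\maketitle

\section{Introduction}

It is an old theme of harmonic analysis that a locally compact group $G$ can be
found again inside the algebras built from it. The points of $G$ appear as
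\begin{itemize}
\item the characters of $C_0(G)$, by Gelfand's theory;
\item the characters of the Fourier algebra, that is, the non-zero group-like
elements of $VN(G)$, by Eymard's theorem \cite{Eym};
\item the positive isometric centralizers of $L^1(G)$, by Wendel's theorem
\cite{Wen}.
\end{itemize}

All three descriptions make sense for a locally compact quantum group $\G$ in the
sense of Kustermans and Vaes \cite{KV,KV2}. Extending results on Kac algebras
\cite{DeC,ES}, Kalantar and Neufang proved that they still lead to one and the
same locally compact group \cite[Theorem 3.12]{KN}. Our purpose is to give a
simpler proof of that theorem.

The main difficulty is to show that a non-zero element $u$ with
$\hat\Gamma(u)=u\ot u$ is unitary. In \cite{KN} this is done with the left Haar
weight and its modular theory. The shortest earlier argument known to us is due
to Daws and Le Pham \cite[Theorem 3.2]{DL}. They derive an inequality for the
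spectral projections of $u^*u$. They then invoke \cite[Lemma 6.4]{KV}, by which a
projection $p$ in a locally compact quantum group with $\Gamma(p)\le p\ot1$ is
$0$ or $1$.

We start from the same spectral inequality, but we need no criterion for a
projection to be trivial. Read on the other leg, the inequality says that the
spectral subspaces of $u^*u$ are invariant under $\LL$. So $u^*u\ot1$ commutes
with the fundamental unitary $W$, and the group-like equation itself gives
$u^*u=1$.

For the centralizers, \cite{KN} relies on the representation theory of Junge,
Neufang and Ruan \cite{JNR}. This can be avoided by considering the operator
$(\alpha\ot\id)(W)W^*$, a device of Meyer, Roy and Woronowicz \cite{MRW} which
Daws applied to centralizers \cite{Daws1,Daws2}. We follow them here. See also
\cite[Section 4]{Daws2}, where some proofs of \cite{KN} are streamlined, and the
closing remark of \cite{Chi}.

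Finally, one has to turn a group-like unitary $u$ into a character of $\CU$. In
\cite{KN} this requires placing $u$ in the domain of the antipode by means of
\cite[Proposition 5.33]{KV}. One could also quote the general passage from
corepresentations to representations of the universal algebra \cite{Kus}. We use
neither. Conjugation by $u$ preserves the $^*$-algebra of which $\CU$ is the
completion, and we compose it with the counit. Composing a translation with the
counit is familiar from Hopf algebras, and Chirvasitu \cite{Chi} uses it for
translations already defined on $\CU$.

In Section 2 we list the facts on quantum groups that we take for granted. They
are the basic properties of $W$ and of the antipode, and the construction of
$\CU$ with its co-multiplication, which is needed to state the theorem. In
Section 3 we establish the identifications one at a time and collect them in
Theorem \ref{main}.

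\section{Preliminaries}

Let $\G=(\LL,\Gamma,\varphi,\psi)$ be a locally compact quantum group, with dual
$\hat\G$. We recall the following from \cite{KV,KV2}. The von Neumann algebras
$\LL$ and $\LLL$ act on $H=L^2(\G)$. The \emph{fundamental unitary}
$W\in\LL\vtp\LLL$ implements both co-multiplications:
\begin{equation}\label{com}
\Gamma(x)=W^*(1\ot x)W,\qquad \hat\Gamma(y)=\Sigma W(y\ot1)W^*\Sigma ,
\end{equation}
where $\Sigma$ is the flip on $H\ot H$. The pentagonal relation takes the two
forms
\begin{equation}\label{pent}
(\Gamma\ot\id)(W)=W_{13}W_{23},\qquad (\id\ot\hat\Gamma)(W)=W_{13}W_{12}.
\end{equation}
The predual $\LO$ is a Banach algebra under $f\star g=(f\ot g)\Gamma$, and
likewise $\LOH$. The maps
\[
\lambda(f)=(f\ot\id)(W)\quad(f\in\LO),\qquad
\hat\lambda(\om)=(\id\ot\om)(W)\quad(\om\in\LOH)
\]
are injective contractions whose ranges are weak$^*$ dense in $\LLL$ and $\LL$,
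respectively. By \eqref{pent}, $\lambda$ preserves products and $\hat\lambda$
reverses them. For a functional $\om$ and an operator $y$ we write
$(\om y)(x)=\om(yx)$ and $\bar\om(x)=\overline{\om(x^*)}$.

The second formula in \eqref{com} is meaningful for all $y\in\B(H)$. It defines a
co-multiplication $\hat\Gamma$ on $\B(H)$ with values in $\LLL\vtp\B(H)$. The
predual $\B(H)_*$, with the resulting product, is denoted by $\T_\star(\hat\G)$.

The \emph{antipode} is $S=R\tau_{-i/2}$. Here $R$ is a $^*$-anti-automorphism of
$\LL$, and $(\tau_t)$ is a weak$^*$ continuous one-parameter automorphism group
with $\Gamma\tau_t=(\tau_t\ot\tau_t)\Gamma$. In particular, the domain $\D(S)$ is
a unital algebra, $S(1)=1$, and $S$ reverses products. The slices
$(\id\ot\om)(W)$ form a $\sigma$-strong$^*$ core for $S$, and
\begin{equation}\label{anti}
S\big((\id\ot\om)(W)\big)=(\id\ot\om)(W^*)\qquad(\om\in\B(H)_*).
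\end{equation}
Dually, the slices $(f\ot\id)(W^*)$ form a core for $\hat S$, which sends them to
$(f\ot\id)(W)$.

We next recall the construction of \cite{Kus}. Consider the $^*$-algebra
\[
\A=\hat\lambda(\LOH)\cap\hat\lambda(\LOH)^*\subseteq\LL .
\]
Its preimage $\LS=\hat\lambda^{-1}(\A)$ is a norm dense subalgebra of $\LOH$. The
\emph{universal $C^*$-algebra} $\CU$ is the enveloping $C^*$-algebra of $\A$, and
we write $j:\A\to\CU$ for the canonical map. Let $C_0(\hat\G)$ be the norm
closure of $\lambda(\LO)$. There is a unitary multiplier $\V$ of
$\CU\ot C_0(\hat\G)$ with
\begin{equation}\label{univ}
j(\hat\lambda(\om))=(\id\ot\om)(\V)\quad(\om\in\LS),\qquad
(\Gamma_u\ot\id)(\V)=\V_{13}\V_{23}.
\end{equation}
The second equation defines the co-multiplication $\Gamma_u$ of $\CU$. Characters
of $\CU$ are multiplied by the rule $\phi\star\phi'=(\phi\ot\phi')\Gamma_u$.

Both parts of the next lemma are well known; see \cite{KV}, \cite{MRW} and
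\cite[Theorem 2.1]{Daws1} for the first, and \cite{Kus} for the second. We
include the proofs, which are our only use of the antipode.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $y\in\LL$ and $\Gamma(y)=y\ot1$, then $y\in\C1$.
\item The counit $\varepsilon(\hat\lambda(\om))=\om(1)$ is a non-zero
$^*$-homomorphism $\A\to\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements $\sqrt{n/\pi}\int e^{-nt^2}\tau_t(y)\,dt$ satisfy the same
equation, lie in $\D(S)$, and converge weak$^*$ to $y$. So we may assume
$y\in\D(S)$. By \eqref{com} we have $(1\ot y)W=W(y\ot1)$, that is,
$(\id\ot\om y)(W)=(\id\ot\om)(W)\,y$ for all $\om\in\B(H)_*$. Applying $S$ and
using \eqref{anti}, we get $(1\ot y)W^*=(S(y)\ot1)W^*$. Thus $1\ot y=S(y)\ot1$,
and $y$ is a scalar.

(2) Clearly $\varepsilon$ is multiplicative, and it is non-zero because $\LS$ is
dense. Suppose that $\hat\lambda(\nu)=\hat\lambda(\om)^*=(\id\ot\bar\om)(W^*)$.
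Applying $f\in\LO$ gives $\nu(\hat S(y))=\bar\om(y)$ for $y=(f\ot\id)(W^*)$, and
hence for all $y\in\D(\hat S)$. Taking $y=1$ yields $\nu(1)=\overline{\om(1)}$.
\end{proof}

\section{Identifying the Group of Quantum Point-Masses}

A bounded linear map $m$ on $\LO$ is a \emph{left centralizer} if
$m(f\star g)=m(f)\star g$ for all $f,g\in\LO$. For completely bounded $m$ this
means that $\Gamma m^*=(m^*\ot\id)\Gamma$.

\begin{definition}[\cite{KN}]
The set $\tilde\G$ consists of the left centralizers $m$ that are completely
isometric bijections of $\LO$ and have completely positive adjoint $m^*$. Its
product is composition, and it carries the strong operator topology.
\end{definition}

The \emph{intrinsic groups} $Gr(\hat\G)$ and $Gr(\B(H),\hat\Gamma)$ consist of the
invertible solutions of $\hat\Gamma(u)=u\ot u$ in $\LLL$ and in $\B(H)$,
respectively. The \emph{spectrum} $sp(B)$ of a Banach algebra $B$ is the set of
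its non-zero multiplicative linear functionals.

We begin with the central step. The statement is due to Kalantar and Neufang
\cite[Theorem 3.9 and Corollary 3.10]{KN}, and for $u\in\LLL$ independently to
Daws and Le Pham \cite[Theorem 3.2]{DL}.

\begin{theorem}\label{unitary}
Let $u\in\B(H)$ be non-zero with $\hat\Gamma(u)=u\ot u$. Then $u$ is unitary.
\end{theorem}

\begin{proof}
Let $a$ be $u^*u$ or $uu^*$. Then $a$ is positive and non-zero, and by
\eqref{com},
\begin{equation}\label{pos}
W(a\ot1)W^*=a\ot a .
\end{equation}
Taking norms gives $\|a\|=1$. For $t\ge0$, let $H_t$ be the spectral subspace of
$a$ for $[0,t]$. By \eqref{pos}, the spectral subspace of $a\ot a$ for $[0,t]$ is
$W(H_t\ot H)$. It contains $H_t\ot H$, because the latter reduces $a\ot a$ and
$a\ot a\le t$ there. Hence
\[
W^*(H_t\ot H)\subseteq H_t\ot H .
\]
So $H_t$ is invariant under all slices $(\id\ot\om)(W^*)$. These are weak$^*$
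dense in the von Neumann algebra $\LL$, so the projection onto $H_t$ lies in
$\LL'$. As $t$ was arbitrary, $a\in\LL'$. Therefore $a\ot1$ commutes with $W$,
and \eqref{pos} becomes $a\ot1=a\ot a$. Thus $a=1$.
\end{proof}

\begin{remark}
The proof works for any unitary $W$ on $H\ot H$ whose slices $(\id\ot\om)(W)$ are
weak$^*$ dense in a von Neumann algebra. In this generality both
\cite[Lemma 6.4]{KV} and Lemma \ref{basic}(1) fail. For example, the slices of
$W=\Sigma$ are dense in $\B(H)$, and $\Gamma(x)=\hat\Gamma(x)=x\ot1$ for every
$x$.
\end{remark}

\begin{corollary}\label{four}
As subsets of $\B(H)$,
\[
Gr(\hat\G)=sp(\LOH)=Gr(\B(H),\hat\Gamma)=sp(\T_\star(\hat\G)).
\]
This set is a group of unitaries. The weak$^*$ and strong operator topologies
agree on it and make it a locally compact group.
\end{corollary}

\begin{proof}
An element $u$ of $\LLL$, or of $\B(H)$, is multiplicative on the corresponding
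predual exactly when $\hat\Gamma(u)=u\ot u$. A non-zero solution in $\B(H)$ is
unitary by Theorem \ref{unitary}, and it lies in $\LLL$ because
$u\ot u\in\LLL\vtp\B(H)$. So the four sets coincide. They form a subgroup of the
unitary group of $H$, since $\hat\Gamma$ is a unital $^*$-homomorphism.

The weak$^*$ topology of $\LLL$ is inherited from $\B(H)$. On unitaries it agrees
with the strong operator topology, which is a group topology. Finally,
$sp(\LOH)\cup\{0\}$ is weak$^*$ closed in the unit ball, hence compact, so
$sp(\LOH)$ is locally compact.
\end{proof}

For $u\in Gr(\hat\G)$ put $\alpha_u(x)=u^*xu$. The equation
$W(u\ot1)=(u\ot u)W$ can be rewritten as
\begin{equation}\label{key}
(\alpha_u\ot\id)(W)=(1\ot u)W .
\end{equation}
Slicing the second leg gives
\begin{equation}\label{second}
\alpha_u(\hat\lambda(\om))=\hat\lambda(\om u)\qquad(\om\in\LOH).
\end{equation}
Thus $\alpha_u$ maps $\hat\lambda(\LOH)$ onto itself, and so it restricts to
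$^*$-automorphisms of $\A$ and of $\LL$. Define $m_u(f)=f\circ\alpha_u$ for
$f\in\LO$. Slicing the first leg of \eqref{key} gives
\begin{equation}\label{first}
\lambda(m_u(f))=u\lambda(f)\qquad(f\in\LO).
\end{equation}

The next result is \cite[Theorem 3.7]{KN}; the Kac algebra case goes back to
De Canni\`ere \cite{DeC}. The method of \cite{MRW,Daws1} enters in the proof of
surjectivity.

\begin{theorem}\label{wendel}
The map $u\mapsto m_u$ is an isomorphism of topological groups from $Gr(\hat\G)$
onto $\tilde\G$.
\end{theorem}

\begin{proof}
Since $\lambda$ is an injective homomorphism, \eqref{first} shows that $m_u$ is a
left centralizer and that $m_{uv}=m_um_v$. The adjoint of $m_u$ is a
$^*$-automorphism, so $m_u\in\tilde\G$.

The vector functionals $\om_{\xi,\eta}$ are total in $\LO$, and the isometry
$m_u$ sends $\om_{\xi,\eta}$ to $\om_{u\xi,u\eta}$. Hence $u\mapsto m_u$ is
continuous. In the other direction, \eqref{first} gives
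\[
\|(u-v)\lambda(f)\xi\|\le\|m_u(f)-m_v(f)\|\,\|\xi\| ,
\]
and the vectors $\lambda(f)\xi$ are total in $H$. So the map is injective and is
a homeomorphism onto its range.

Now let $m\in\tilde\G$ and $\alpha=m^*$. From $\Gamma\alpha=(\alpha\ot\id)\Gamma$
and Lemma \ref{basic}(1) we see that $\alpha(1)$ is a scalar. It is positive and
of norm one, so $\alpha(1)=1$. Then $\alpha^{-1}$ is a unital complete
contraction, hence completely positive. As usual (cf.\ \cite{Choi}), the Schwarz
inequality gives
\[
x^*x=\alpha^{-1}(\alpha(x^*x))\ge\alpha^{-1}(\alpha(x)^*\alpha(x))\ge x^*x .
\]
So $\alpha(x^*x)=\alpha(x)^*\alpha(x)$, and by polarization $\alpha$ is a
$^*$-automorphism.

Consider the unitary $U=(\alpha\ot\id)(W)$. By \eqref{pent},
\[
(\Gamma\ot\id)(U)=(\alpha\ot\id\ot\id)(W_{13}W_{23})=U_{13}W_{23},
\]
and therefore $(\Gamma\ot\id)(UW^*)=(UW^*)_{13}$. By Lemma \ref{basic}(1), every
slice $(\id\ot\om)(UW^*)$ is a scalar. Hence $U=(1\ot u)W$ for a unitary
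$u\in\LLL$. Applying $\id\ot\hat\Gamma$ to this equation, and using that $\alpha$
is multiplicative, we find
\[
(1\ot\hat\Gamma(u))W_{13}W_{12}=U_{13}U_{12}=(1\ot u\ot u)W_{13}W_{12}.
\]
Thus $u\in Gr(\hat\G)$. Finally, $\lambda(m(f))=(f\ot\id)(U)=u\lambda(f)$ for all
$f\in\LO$, so $m=m_u$ by \eqref{first}.
\end{proof}

It remains to treat the universal $C^*$-algebra (cf.\ \cite[Theorem 3.11]{KN}).

\begin{theorem}\label{gelfand}
The map $\phi\mapsto u_\phi=(\phi\ot\id)(\V)$ is an isomorphism of topological
groups from $sp(\CU)$ onto $Gr(\hat\G)$.
\end{theorem}

\begin{proof}
The element $u_\phi$ is a unitary in $\LLL$. By \eqref{univ} we have
$u_{\phi\star\phi'}=u_\phi u_{\phi'}$ and
\begin{equation}\label{pair}
\om(u_\phi)=\phi\big(j(\hat\lambda(\om))\big)\qquad(\om\in\LS).
\end{equation}
So $u_\phi$ is multiplicative on the dense subalgebra $\LS$, and therefore lies in
$sp(\LOH)=Gr(\hat\G)$. All $\phi$ and $u_\phi$ have norm one, $j(\A)$ is dense in
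$\CU$, and $\LS$ is dense in $\LOH$. Hence \eqref{pair} also shows that
$\phi\mapsto u_\phi$ is injective and is a weak$^*$ homeomorphism onto its range.

Let $u\in Gr(\hat\G)$. By Lemma \ref{basic}(2), $\varepsilon\circ\alpha_u$ is a
non-zero $^*$-homomorphism $\A\to\C$, so it equals $\phi\circ j$ for some
$\phi\in sp(\CU)$. By \eqref{pair} and \eqref{second},
\[
\om(u_\phi)=\varepsilon(\hat\lambda(\om u))=\om(u)\qquad(\om\in\LS).
\]
Thus $u=u_\phi$.
\end{proof}

We have now proved the theorem of Kalantar and Neufang in full.

\begin{theorem}[{\cite[Theorem 3.12]{KN}}]\label{main}
For every locally compact quantum group $\G$, the following are locally compact
groups, and they are isomorphic as topological groups:
\begin{enumerate}
\item $\tilde\G$;
\item $Gr(\hat\G)$;
\item $sp(\LOH)$;
\item $Gr(\B(L^2(\G)),\hat\Gamma)$;
\item $sp(\T_\star(\hat\G))$;
\item $sp(\CU)$.
\end{enumerate}
The first carries the strong operator topology, and the others carry their
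weak$^*$ topologies.
\end{theorem}

\begin{proof}
By Corollary \ref{four}, (2)--(5) are the same locally compact group. Theorem
\ref{wendel} identifies it with (1), and Theorem \ref{gelfand} with (6).
\end{proof}

\begin{remark}
In \cite{KN}, $\tilde\G$ is defined through any one of the equivalent conditions
of \cite[Theorem 4.7]{JNR}. We took the first of them and did not use their
equivalence. In fact, the description of isometric centralizers given there
follows from the above. Let $m$ be any completely isometric bijective left
centralizer. By Lemma \ref{basic}(1), $m^*(1)=z1$ with $|z|=1$. Then $\bar zm^*$
is a unital complete contraction, so $\bar zm\in\tilde\G$. By Theorem
\ref{wendel}, $m^*(x)=z\,u^*xu$ for some $u\in Gr(\hat\G)$.
\end{remark}

\end{document}
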